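\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{{\sc Necessary and Sufficient Conditions for Diffusion\\ to Dominate in Interaction Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the aggregation-diffusion equation on $\R^N$ with an even Lipschitz potential $W$, possibly unbounded, and integrable data of any size. We determine exactly the potentials for which solutions approach the heat flow uniformly over data of bounded mass. If $\nabla W$ vanishes at infinity, the condition is $\|\nabla W*G_t\|_\infty=o(t^{-1/2})$, where $G_t$ is the heat kernel. The same quantity governs the rate of convergence. For $W\in L^1$ and data with a finite second moment we obtain the optimal rates towards the heat kernel, $t^{-1/2}$ in $L^1$ and $t^{-1}$ in relative entropy, in all dimensions.
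\end{abstract}

\centerline{Mathematics subject classification numbers: 35B40, 35K55, 35Q92}

\section{Introduction}

This paper concerns the large-time behavior of solutions of
\begin{equation}\label{AE}
\partial_t\rho=\nabla\cdot(\rho\,(\nabla W*\rho))+\Delta\rho,\qquad \rho(0,\cdot)=\rho_0,
\end{equation}
on $\R^N$, $N\ge1$. The datum $\rho_0\in L^1$ is nonnegative, with mass $M>0$. Throughout, the potential satisfies
\[
W(x)=W(-x),\qquad L:=\|\nabla W\|_\infty<\infty,
\]
and we discard the trivial case of constant $W$. The equation describes Brownian particles with a pairwise mean-field interaction, as in models of swarming, chemotaxis and synchronization. One speaks of \emph{asymptotic simplification} when the interaction becomes negligible for large times, so that $\rho_t=\rho(t,\cdot)$ is close to $MG_t$, where $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$.

Ca\~nizo, Carrillo and Schonbek \cite[Theorem 4.1]{CCS} proved asymptotic simplification for $W\in L^1\cap L^2$ with $\nabla W\in L^1\cap L^\infty$, under a smallness condition involving $W$ and $\rho_0$. Their $L^1$ rate is $t^{-1/2}$, with an extra logarithm if $N=1$. Their entropy rates are $t^{-1/2}$, $t^{-1}\log t$ and $t^{-1}$ for $N=1$, $N=2$ and $N\ge3$, respectively. Related earlier results are in \cite{KSu,Bed}.

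Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} removed the smallness condition for data with finite entropy and second moment. For bounded $W\in L^1$ with $\nabla W\in L^N$, and $\Delta W\in L^{N/2}$ if $N\geq2$, they obtained the $L^1$ rates $t^{-1/4}$, $t^{-1/2}(\log t)^{1/2}$ and $t^{-1/2}$ in the same three cases. They also treated certain bounded non-integrable potentials. They raised the question of the best possible conditions on $W$, and left the improvement of the rates for $N=1,2$ as an open problem. Recently Karch and Soga \cite{KSo} obtained convergence, without a rate, for bounded $W$ with $\nabla W\in L^N$ and $|x||\nabla W|\in L^\infty$. They also study singular repulsive kernels, which we do not consider. For $W=\chi\log|x|$ the behavior is known not to be Gaussian \cite{BDP,KSo}.

These works give sufficient conditions. Our aim is a characterization. We measure the effect of the interaction by
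\[
\Ee_{M_0}(t):=\sup\Big\{\frac{\|\rho_t-G_t*\rho_0\|_1}{\|\rho_0\|_1}\ :\ \rho_0\ge0,\ 0<\|\rho_0\|_1\le M_0\Big\}.
\]
Theorem \ref{th:main} shows that \emph{$\Ee_{M_0}(t)\to0$ for every $M_0$ if and only if the following two conditions hold.} The first concerns the force generated by the heat kernel:
\begin{equation}\tag{H1}\label{H1}
\lim_{t\to\infty}\sqrt t\,\|\nabla W*G_t\|_\infty=0 .
\end{equation}
The second concerns the high-frequency part $U:=W-G_1*W$ of the potential, which is a bounded function:
\begin{equation}\tag{H2}\label{H2}
\lim_{\tau\to\infty}\kappa(\tau)=0,\qquad
\kappa(\tau):=\sup\Big\{-\int f\,(U*f)\ :\ |f|\le G_\tau*\nu\Big\},
\end{equation}
where $f$ is real and $\nu$ ranges over all probability measures. It says that a widely spread density cannot lower its energy by oscillating, and is a whole-space counterpart of $H$-stability on the torus \cite{CGPS}. It holds automatically if $\nabla W$ tends to zero at infinity or lies in some $L^q$, $q<\infty$.

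Both conditions hold if $\nabla W\in L^N$, which covers the regular potentials of \cite{CCS,CGYZ,KSo}. They also hold for every $W$ with a finite limit at infinity, for unbounded potentials such as $\pm(\log(2+|x|))^\beta$ with $0<\beta<1$, and for $\cos x_1$. The second fails for $-\cos x_1$. Under \eqref{H1} and \eqref{H2} we prove the optimal $L^p$ decay (Theorem \ref{th:decay}) and the bound
\[
\Ee_{M_0}(t)\le \frac{C}{\sqrt t}\int_0^t\|\nabla W*G_s\|_\infty\,ds\qquad(t\geq1).
\]
For $W\in L^1$ we obtain the rate $t^{-1/2}$ in every dimension, which settles the problem left open in \cite{CGYZ}.

As in \cite{CGYZ}, large data are handled with a free energy and a logarithmic Sobolev inequality. Here both are localized at a finite scale, so that neither moments nor boundedness of $W$ are needed. They show that the Fisher information becomes small at some time. From then on it satisfies, up to a factor, the same differential inequality as for the heat equation \cite{V}. The rates come from treating the first Hermite mode separately, a device known for the heat equation \cite{ACK}. Scale-invariant quantities like the one in \eqref{H1} are familiar from small-data theory \cite{K}. Section 2 contains the a priori estimates, Section 3 the decay, and Section 4 the convergence and the necessity of the two conditions.

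\section{Well-posedness and a priori bounds}

\subsection{Notation and preliminaries}

We write $P_tf=G_t*f$ and $\pair fg=\int fg$. Constants $C_N$ depend only on $N$. Constants $C$ may also depend on $W$ and on an upper bound $M_0$ for the mass, but not otherwise on the datum. Set
\[
b(t):=\|\nabla P_tW\|_\infty,\quad B(t):=\int_0^tb(s)\,ds,\quad
\eps(t):=\frac{B(t)}{\sqrt t},\quad U_t:=W-P_tW .
\]
The function $b$ is positive, continuous, nonincreasing and at most $L$. Hence $B$ is concave, $\sqrt t\,b(t)\le\eps(t)\le L\sqrt t$, and \eqref{H1} is equivalent to $\eps(t)\to0$. Since $b(s/2)\le 2B(s)/s$,
\begin{equation}\label{eq:derW}
\|\partial^\gamma P_sW\|_\infty\le C_N\,\eps(s)\,s^{-|\gamma|/2},\qquad 1\le|\gamma|\le4.
\end{equation}
From $\mathrm{Id}=P_s-\int_0^s\Delta P_r\,dr$ we get
\begin{gather}
\|U_s\|_\infty\le C_NL\sqrt s,\qquad \|U_s*\sigma\|_\infty\le Ls\|\nabla\sigma\|_1,\label{eq:U}\\
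\|\nabla W*\sigma\|_\infty\le B(s)\big(s^{-1}\|\sigma\|_1+\|\Delta\sigma\|_1\big).\label{eq:force}
\end{gather}

\begin{Lemma}\label{lem:criteria}
Let $\omega(t):=\sup_z\inf_{c\in\R}P_t|W-c|(z)$.
\begin{enumerate}
\item[i)] \eqref{H2} holds if $\nabla W\to0$ at infinity, if $\nabla W\in L^q$ for some $q<\infty$, or if $W$ is positive definite.
\item[ii)] We have $\sqrt t\,b(t)\le C_N\omega(2t)$. Both \eqref{H1} and \eqref{H2} hold if $\omega(t)\to0$, in particular if $W\in L^q$ with $q<\infty$ or $W$ has a finite limit at infinity.
\item[iii)] Both conditions hold if $\nabla W\in L^N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $0\le\kappa(\tau)\le\|P_\tau|U|\|_\infty$. As $|U|\le\int_0^1|\nabla G_s|*|\nabla W|\,ds$, we have $\kappa(\tau)\le C_N\|P_\tau|\nabla W|\|_\infty$. If $W$ is positive definite, so is $U$, and $\kappa=0$. This gives i). For ii), use $|\nabla G_t|\le C_Nt^{-1/2}G_{2t}$ and $|U|\le|W-c|+P_1|W-c|$; the latter gives $\kappa(\tau)\le C_N\omega(\tau+1)$ for $\tau\geq1$. For iii), the operators $\sqrt tP_t:L^N\to L^\infty$ are uniformly bounded. By density they tend to zero on each element of $L^N$ if $N\ge2$, and on each element with zero integral if $N=1$. In the last case we use that $W'$ is odd.
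\end{proof}

\subsection{Regular solutions}

In all lemmas and proofs we divide the solution by its mass. Thus $\rho_t$ is a probability density and
\begin{equation}\label{eq:Duhamel}
\rho_t=P_t\rho_0+\int_0^t\nabla P_{t-s}\cdot(\rho_s\nabla V_s)\,ds,\qquad \nabla V:=M\,\nabla W*\rho .
\end{equation}
We put $h_t:=P_t\rho_0$ and $g(t):=\|\nabla V_t\|_\infty\le ML$. By the usual fixed-point argument \cite{CCS,CGYZ}, \eqref{eq:Duhamel} has a unique solution in $C([0,\infty);L^1)$. It preserves sign and mass and depends continuously on $\rho_0\in L^1$.

Let $\varphi$ be the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. Call $\sigma$ \emph{admissible} if $\sigma/\varphi$ is smooth and bounded together with all its derivatives. Call a probability density $\rho$ \emph{regular} if it is admissible and $\inf\rho/\varphi>0$. Any density is an $L^1$ limit of regular ones: truncate, mollify, add a small multiple of $\varphi$ and normalize. Second moments, if finite, converge as well.

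Regularity is propagated on bounded time intervals. Indeed, Leibniz's rule and Gronwall's lemma in \eqref{eq:Duhamel} bound all derivatives of $\rho$ in $L^1$, by induction on the order. Then $\rho/\varphi$ solves a linear equation $\partial_tw=\Delta w+a_1\cdot\nabla w+a_0w$ whose coefficients are bounded with all their derivatives, and the maximum principle applies. This justifies the computations below. \emph{We work with regular solutions, and set $V=MW*\rho$.} The upper bounds in our theorems extend to all data by continuous dependence and lower semicontinuity.

For regular $\rho$, with $\ell=\log\rho$, define
\[
I=\int\rho|\nabla\ell|^2,\qquad K=\int\rho|\nabla^2\ell|^2,\qquad D=\int\rho|\nabla(\ell+V)|^2 .
\]
Integration by parts gives $I=-\int\rho\Delta\ell$ and
\[
\int\rho|\nabla\ell|^4=-\int\rho\,\big(|\nabla\ell|^2\Delta\ell+2\nabla^2\ell(\nabla\ell,\nabla\ell)\big).
\]
By the Cauchy--Schwarz inequality, $\int\rho|\nabla\ell|^4\le C_NK$ and
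\begin{equation}\label{eq:IK}
I^2\le NK,\qquad \|\Delta\rho\|_1^2\le\int\frac{(\Delta\rho)^2}{\rho}\le C_NK .
\end{equation}
We write $H(\rho|\mu)=\int\rho\log(\rho/\mu)$. Concentration below the scale $\sqrt\tau$ is measured by
\[
S_\tau(\rho):=\int\rho\log\rho-\int P_\tau\rho\log P_\tau\rho=\int_0^\tau I(P_s\rho)\,ds .
\]
By convexity, $I(P_s\rho)\le\min\{I(\rho),N/(2s)\}$. Also $P_\tau\log P_\tau\rho\le\log P_{2\tau}\rho$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:S}
0\le H(\rho|P_{2\tau}\rho)\le S_\tau(\rho)\le\tau I(\rho).
\end{equation}

\subsection{Bounds for the interaction energy}

In this subsection $\rho$ is regular and $\sigma$ is admissible. The first lemma controls a whole range of scales of $W$ with no loss in the number of scales.

\begin{Lemma}\label{lem:scales}
For $0\le a<\tau$, with $U_0=0$,
\[
|\pair{\sigma}{(U_\tau-U_a)*\sigma}|\le C_N\Big(\sup_{a<s\le\tau}\eps(s)\Big)\big(1+S_{\tau/4}(\rho)\big)\int\frac{\sigma^2}{\rho}.
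\]
\end{Lemma}

\begin{proof}
Assume $\int\sigma^2/\rho=1$, so that $\|\sigma\|_1\le1$, and let $f_s=P_s\sigma/P_s\rho$. Then
\[
\frac{d}{ds}\int f_s^2P_s\rho=-2\int|\nabla f_s|^2P_s\rho .
\]
As $\nabla P_s\sigma=P_s\rho\,\nabla f_s+f_s\nabla P_s\rho$, we obtain $\|\nabla P_s\sigma\|_1^2\le2\int|\nabla f_s|^2P_s\rho+2I(P_s\rho)$. Hence
\begin{equation}\label{eq:square}
\int_0^r\|\nabla P_s\sigma\|_1^2\,ds\le1+2S_r(\rho).
\end{equation}
Now write
\[
U_\tau-U_a=-\big[s\Delta P_sW\big]_{s=a}^{s=\tau}+\int_a^\tau s\,\Delta^2P_sW\,ds .
\]
The boundary terms are bounded by \eqref{eq:derW}. For the integrand,
\[
s|\pair\sigma{\Delta^2P_sW*\sigma}|
=s\Big|\sum_i\pair{\partial_iP_{s/4}\sigma}{\Delta P_{s/2}W*\partial_iP_{s/4}\sigma}\Big|
\le C_N\eps(s)\|\nabla P_{s/4}\sigma\|_1^2 ,
\]
and \eqref{eq:square} concludes the proof.
\end{proof}

\begin{Lemma}\label{lem:stable}
Assume \eqref{H1} and \eqref{H2}. Given $\Lambda,\delta>0$ there is $\tau_1=\tau_1(\Lambda,\delta,W,N)$ such that, if $\tau\ge\tau_1$ and $S_\tau(\rho)\le\Lambda$, then
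\[
\pair\sigma{U_\tau*\sigma}\ge-\delta\int\frac{\sigma^2}\rho .
\]
\end{Lemma}

\begin{proof}
Assume $\int\sigma^2/\rho=1$. By Lemma \ref{lem:scales} we can fix $a$ so that replacing $U_\tau$ by $U_a$ costs at most $\delta/3$, for all $\tau>a$.

Let $\mu=P_{2\tau}\rho$ and $A=\{|\sigma|>\lambda\mu\}$, with $\lambda>1$. Then $\int_A\mu\le1/\lambda$. Apply the inequality $\int\psi\rho\le H(\rho|\mu)+\log\int e^\psi\mu$ to $\psi=1_A\log\lambda$. With \eqref{eq:S} it gives
\[
\|\sigma1_A\|_1^2\le\int_A\rho\le\frac{\Lambda+\log2}{\log\lambda}.
\]
Since $U_a$ is bounded, we can fix $\lambda$ so that replacing $\sigma$ by $\sigma'=\sigma1_{A^c}$ costs at most another $\delta/3$.

The Fourier multiplier $\big((1-e^{-a|\xi|^2})/(1-e^{-|\xi|^2})\big)^{1/2}$ is $1$ plus a Schwartz function. It is therefore convolution with a finite even measure $\zeta$, and $U_a=\zeta*\zeta*U$. Since $|\zeta*\sigma'|\le\lambda P_{2\tau}(|\zeta|*\rho)$,
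\[
\pair{\sigma'}{U_a*\sigma'}\ge-\lambda^2\,|\zeta|(\R^N)^2\,\kappa(2\tau),
\]
which is at least $-\delta/3$ for large $\tau$.
\end{proof}

\begin{Lemma}\label{lem:LSI}
Assume \eqref{H1} and $M\le M_0$. There is $\Lambda=\Lambda(N,W,M_0)$ with the following property. For each $\tau>0$ there is $c_\tau=c_\tau(N,L,M_0)$ such that $S_\tau(\rho)\le\Lambda+c_\tau D(\rho)$.
\end{Lemma}

\begin{proof}
For $x\in\R^N$ consider the probability densities
\[
\pi_x(y)=\frac{G_\tau(x-y)\rho(y)}{P_\tau\rho(x)},\qquad
\mu_x(y)=\frac{G_\tau(x-y)e^{-V(y)}}{P_\tau(e^{-V})(x)} .
\]
As $\|\nabla V\|_\infty\le M_0L$, there is $r=r(\tau,N,L,M_0)$ with $\nabla^2P_rV\ge-1/(4\tau)$, while $\|V-P_rV\|_\infty\le C_NM_0L\sqrt r$. Thus $\mu_x$ is a bounded perturbation of a uniformly log-concave density. The Bakry--\'Emery criterion and the Holley--Stroock lemma \cite[Chapter 5]{BGL} give the logarithmic Sobolev inequality
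\[
H(\pi_x|\mu_x)\le\frac{c_\tau}2\int\pi_x|\nabla(\ell+V)|^2\,dy ,
\]
with $c_\tau$ independent of $x$ and $\rho$. Multiplying by $P_\tau\rho(x)$ and integrating,
\[
S_\tau(\rho)+\int\rho V+\int P_\tau\rho\,\log P_\tau(e^{-V})\le\frac{c_\tau}2D .
\]
Since $\log P_\tau(e^{-V})\ge-P_\tau V$, it follows that $S_\tau+M\pair\rho{U_{2\tau}*\rho}\le c_\tau D/2$. By Lemma \ref{lem:scales} with $\sigma=\rho$ and by \eqref{eq:U}, there is $a=a(N,W,M_0)$ such that, for all $\tau$,
\[
M|\pair\rho{U_{2\tau}*\rho}|\le C_NM_0L\sqrt a+\tfrac12(1+S_\tau).
\]
The last term is absorbed on the left.
\end{proof}

\subsection{Dissipation inequalities}

The next two lemmas use neither \eqref{H1} nor \eqref{H2}. Define the free energy at scale $\sqrt\tau$ by
\[
\Ff_\tau(\rho):=S_\tau(\rho)+\frac M2\pair\rho{U_\tau*\rho}.
\]

\begin{Lemma}\label{lem:free}
Along a regular solution,
\[
\frac d{dt}\Ff_\tau(\rho_t)\le-\frac D2+\frac N{2\tau}+M^2b(\tau)^2.
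\]
\end{Lemma}

\begin{proof}
The first variation of $\Ff_\tau$ is $\ell+V-P_\tau\log P_\tau\rho-P_\tau V$, and $\partial_t\rho=\nabla\cdot(\rho\nabla(\ell+V))$. Hence
\[
\frac{d}{dt}\Ff_\tau\le-\frac D2+\int\rho|P_\tau\nabla\log P_\tau\rho|^2+\int\rho|\nabla P_\tau V|^2 .
\]
The two integrals are at most $I(P_\tau\rho)\le N/(2\tau)$ and $M^2b(\tau)^2$, respectively.
\end{proof}

\begin{Lemma}\label{lem:fisher}
Along a regular solution, at each time and for every $0<s\le1/I$,
\begin{equation}\label{eq:Iprime}
I'\le-2K-2M\pair{\Delta\rho}{U_s*\Delta\rho}+C_NM\eps(s)(K+s^{-2}).
\end{equation}
Moreover, there is $\theta=\theta(N)\in(0,1]$ such that, if $M\eps\le\theta$ on $(0,\tau]$, then
\begin{equation}\label{eq:small}
I'\le-K+\tau^{-2}\quad\text{and}\quad I(\rho_t)\le\frac Nt+\frac{\sqrt N}\tau\qquad\text{for all }t>0 .
\end{equation}
\end{Lemma}

\begin{proof}
The first variation of $I$ is $-2\Delta\rho/\rho+|\nabla\ell|^2$, and the diffusion contributes $-2K$ to $I'$ (see \cite{V}). After one integration by parts in the drift terms,
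\[
I'=-2K-2\int\Delta\rho\,\Delta V-2\int\Delta\rho\,\nabla\ell\cdot\nabla V-2\int\rho\,\nabla^2\ell(\nabla\ell,\nabla V).
\]
The last two terms are at most $C_Ng\sqrt{IK}$. By \eqref{eq:force} and \eqref{eq:IK},
\begin{equation}\label{eq:g}
g\le C_NM\eps(s)\big(s^{-1/2}+\sqrt{sK}\big)\qquad\text{for all }s>0 .
\end{equation}
Also $\int\Delta\rho\,\Delta V=M\pair{\Delta\rho}{U_s*\Delta\rho}+M\pair\rho{\Delta^2P_sW*\rho}$. With \eqref{eq:derW} and $I\le1/s$ we obtain \eqref{eq:Iprime}.

For the second assertion take $s=\min\{\tau,1/I\}$. Then $S_s\le1$ and $s^{-2}\le\tau^{-2}+NK$. Lemma \ref{lem:scales} with $a=0$ and $\sigma=\Delta\rho$ gives $I'\le-2K+C_N\theta(K+\tau^{-2})$, and we choose $\theta$ small. The bound on $I$ follows by comparison in $I'\le-I^2/N+\tau^{-2}$.
\end{proof}

\section{Algebraic decay for arbitrary mass}

\begin{thm}\label{th:decay}
Assume \eqref{H1} and \eqref{H2}. There is $C=C(N,W,M_0)$ such that every solution of \eqref{AE} with mass $M\le M_0$ satisfies, for all $t>0$ and $1\le p\le\infty$,
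\[
\int\frac{|\nabla\rho_t|^2}{\rho_t}\le\frac{CM}t,\qquad \|\rho_t\|_p\le CM\,t^{-\frac N2(1-\frac1p)} .
\]
\end{thm}

\subsection{Decay of the Fisher information}

We prove the stronger estimate
\begin{equation}\label{eq:key}
I(\rho_t)+\int_t^\infty K(\rho_s)\,ds\le\frac Ct,\qquad t>0 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:key}]
\emph{Step 1: bounded times.} Since $\eps(s)\le L\sqrt s$, \eqref{eq:small} holds with $\tau=(\theta/(M_0L))^2$. Thus $I(\rho_t)+\int_t^TK\le C_T/t$ for $0<t\le T$.

\emph{Step 2: $D$ becomes small.} By Step 1, \eqref{eq:U} and \eqref{eq:S}, for $\tau\ge1$ we have $\Ff_\tau(\rho_1)\le C\tau$ and $\Ff_\tau\ge-C\tau$. Lemma \ref{lem:free} gives
\[
\min_{1\le t\le T}D(\rho_t)\le\frac{C\tau}{T-1}+\frac N\tau+2M_0^2b(\tau)^2 .
\]
Choosing first $\tau$ and then $T$ large makes this as small as we wish, uniformly in the datum.

\emph{Step 3: if $D$ is small, so is $I$.} Let $\tau\ge\tau_1(\Lambda+1,1/(2M_0),W,N)$, with $\Lambda$ from Lemma \ref{lem:LSI}, and suppose that $D\le1/c_\tau$. Then $S_\tau\le\Lambda+1$, so Lemma \ref{lem:stable} applies to $\sigma=\partial_i\rho$. Hence
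\[
\sqrt{ID}\ge I+\int\nabla\rho\cdot\nabla V
=I+M\sum_i\pair{\partial_i\rho}{U_\tau*\partial_i\rho}-M\pair\rho{\Delta P_\tau W*\rho}\ge\frac I2-\frac C\tau .
\]
This gives $I\le4D+C/\tau$. Combined with Step 2, it shows that for each $I_0>0$ there is $T$, independent of the datum, such that $I(\rho_{t_1})\le I_0$ for some $t_1\in[1,T]$.

\emph{Step 4: large times.} Take $s=1/I$ in \eqref{eq:Iprime}, so that $S_s\le1$ and $s^{-2}\le NK$. By \eqref{H1}, \eqref{eq:IK} and Lemma \ref{lem:stable} with $\sigma=\Delta\rho$, there is $I_0=I_0(N,W,M_0)>0$ such that
\[
I\le I_0\quad\Longrightarrow\quad I'\le-K\le-I^2/N .
\]
Hence $I\le I_0$ for all $t>t_1$, and $\int_t^\infty K\le I(\rho_t)\le N/(t-t_1)$. Step 1 covers $t\le2T$.
\end{proof}

We record two consequences for the drift. Taking $s=t$ and $s=K^{-1/2}$ in \eqref{eq:g}, and using that $\eps$ is bounded, we find
\begin{equation}\label{eq:drift}
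\int_{t/2}^tg^2\le CM^2\eps(t)^2,\qquad \int_{t/2}^tg^4\le\frac Ct\qquad(t>0).
\end{equation}

\subsection{$L^p$ decay}

\begin{proof}[End of the proof of Theorem \ref{th:decay}]
Let $[t_0,t_0+\delta t]\subset[t/2,t]$ and $1/q=1/p-1/N$. Put $Q=\sup_{0<u\le\delta t}\sqrt u\,\|\rho_{t_0+u}\|_q$. Duhamel's formula from time $t_0$, H\"older's inequality and the second bound in \eqref{eq:drift} give
\begin{align*}
Q&\le C\|\rho_{t_0}\|_p+CQ\sup_{u\le\delta t}\sqrt u\int_0^u\frac{g(t_0+s)}{\sqrt{s(u-s)}}\,ds\\
&\le C\|\rho_{t_0}\|_p+C\delta^{1/4}Q .
\end{align*}
For a small fixed $\delta\le1/(2N)$ we deduce $\|\rho_{t_0+\delta t}\|_q\le Ct^{-1/2}\|\rho_{t_0}\|_p$. Applying this $N$ times, starting from $p=1$, gives $\|\rho_t\|_\infty\le Ct^{-N/2}$. The other exponents follow by interpolation.
\end{proof}

\section{Characterization of asymptotic simplification}

We now state the main result. The convergence is proved by a weighted $L^2$ argument, the necessity of \eqref{H1} by scaling, and the necessity of \eqref{H2} by means of the free energy.

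\begin{thm}\label{th:main}
Let $N\ge1$ and let $W$ be even with $\nabla W\in L^\infty$.
\begin{enumerate}
\item[i)] $\Ee_{M_0}(t)\to0$ for every $M_0>0$ if and only if \eqref{H1} and \eqref{H2} hold. Convergence for a single $M_0$ already implies \eqref{H1}.

\item[ii)] Assume \eqref{H1} and \eqref{H2}, and let
\[
\eta(t)=\frac1{\sqrt t}\int_0^t\|\nabla W*G_s\|_\infty\,ds .
\]
If $W\in L^1$, in which case both conditions hold, one may take $\eta(t)=t^{-1/2}$ instead. There is $C=C(N,W,M_0)$ such that every solution of \eqref{AE} with mass $M\le M_0$ satisfies, for $t\ge1$,
\begin{gather}
\|\rho_t-G_t*\rho_0\|_1^2\le M\int\frac{(\rho_t-G_t*\rho_0)^2}{G_t*\rho_0}\le CM^4\eta(t)^2,\label{eq:m1}\\
\|\rho_t-MG_t\|_1\le CM^2\eta(t)+\frac{C_N}{\sqrt t}\int|x|\rho_0,\label{eq:m2}\\
\int\rho_t\log\frac{\rho_t}{MG_t}\le CM^3\eta(t)^2+\frac1{2t}\int|x|^2\rho_0 .\label{eq:m3}
\end{gather}
With no moment assumption, $t^{\frac N2(1-\frac1p)}\|\rho_t-MG_t\|_p\to0$ for all $p\in[1,\infty]$.

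\item[iii)] Assume \eqref{H2}, and let $0<\alpha<1/2$ and $M_0>0$. Then $\Ee_{M_0}(t)=O(t^{-\alpha})$ as $t\to\infty$ if and only if $\|\nabla W*G_t\|_\infty=O(t^{-1/2-\alpha})$.
\end{enumerate}
\end{thm}

For radial potentials which are attractive or repulsive at long range the criterion is elementary.

\begin{Corollary}\label{cor:radial}
Let $W(x)=k(|x|)$, with $k$ Lipschitz and monotone for large $r$. Then $\Ee_{M_0}(t)\to0$ for every $M_0$ if and only if
\begin{equation}\label{eq:k}
\lim_{r\to\infty}\big(k(2r)-k(r)\big)=0 .
\end{equation}
If $k(2r)-k(r)$ is bounded below, as it is in the attractive case, then \eqref{eq:k} is also equivalent to the property that $\|\rho_t-MG_t\|_1\to0$ for every solution.
\end{Corollary}

\begin{Remark}\rm
For $W\in L^1$ the rates in \eqref{eq:m2} and \eqref{eq:m3} cannot be improved. A solution and its translate by $z\neq0$ cannot both be within $o(t^{-1/2})$ of $MG_t$, because $\|G_t-G_t(\cdot-z)\|_1$ is of order $t^{-1/2}$. The Csisz\'ar--Kullback inequality transfers this to the entropy. Replacing $G_t$ by $G_{t+1/2}$ in \eqref{eq:m3} adds at most $MN/(4t)$. So, in the self-similar time $s$ of \cite{CCS}, the relative entropy is $O(e^{-2s})$ for every $N$.
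\end{Remark}

\begin{Remark}\rm
Boundedness and smoothness of $W$ do not suffice, even for individual solutions. Both potentials $\pm\cos x_1$ have $b(t)=e^{-t}$, and for $+\cos x_1$ the theorem gives the rate $t^{-1/2}$. For $-\cos x_1$, the law $q$ of $x_1$ modulo $2\pi$ solves the noisy Kuramoto equation (see \cite{CGPS}). Its free energy $\int q\log(2\pi q)-\frac M2|\int qe^{ix_1}|^2$ is nonincreasing. If $M>2$, this energy is negative at $q=(1+c\cos x_1)/2\pi$ for small $c\neq0$. For such data $|\int\rho_te^{ix_1}|$ stays away from zero, and so does $\|\rho_t-MG_t\|_1$ for large $t$.
\end{Remark}

\begin{Remark}\rm
Part i) characterizes convergence that is uniform in the datum. For convergence of each solution separately, \eqref{H1} and \eqref{H2} are sufficient, but we prove their necessity only in the setting of Corollary \ref{cor:radial}.
\end{Remark}

\subsection{Weighted $L^2$ argument}

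\begin{proof}[Proof of point ii) of Theorem \ref{th:main}]
Let $p^y_t$ solve the linear equation $\partial_tp=\Delta p+\nabla\cdot(p\nabla V)$ with $p_0^y=\delta_y$, so that $\rho_t=\int p_t^y\rho_0(y)\,dy$. Put $\Gamma=G_t(\cdot-y)$, $f=p^y_t/\Gamma$ and
\[
X^2=\int(f-1)^2\Gamma,\qquad Y^2=\int|\nabla f|^2\Gamma,\qquad m=\int(x-y)p^y_t\,dx .
\]
We claim that, uniformly in $y$,
\begin{equation}\label{eq:X}
X(t)\le CM\eta(t),\qquad t\ge1 .
\end{equation}
The drift is smooth with bounded derivatives. On bounded time intervals the parametrix construction \cite{F} therefore bounds $|\partial^\gamma p^y_t(x)|$, for $|\gamma|\le2$, by a multiple of $t^{-(N+|\gamma|)/2}e^{-|x-y|^2/5t}$. We use this only to justify the computations, and to see that $X$ is bounded near $t=0$ and $m(0^+)=0$.

\emph{Step 1: reduction to the mean.} We have
\begin{equation}\label{eq:Xprime}
(X^2)'=-2Y^2-2\int f\,\nabla f\cdot\nabla V\,\Gamma\le-\tfrac32Y^2+2g^2(1+X^2).
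\end{equation}
Expand $f$ in Hermite polynomials. The eigenvalues of the Dirichlet form of $\Gamma$ are $j/(2t)$, and the component with $j=1$ has squared norm $|m|^2/(2t)$. Thus
\begin{equation}\label{eq:Hermite}
Y^2\ge\frac{X^2}{2t},\qquad Y^2\ge\frac{X^2}t-\frac{|m|^2}{4t^2},\qquad |m|^2\le2tX^2 .
\end{equation}
By $g\le M_0L$, \eqref{eq:drift} and \eqref{H1}, we have $2\int_s^tg^2\le C+\frac14\log(t/s)$ for $0<s<t$. The first inequality in \eqref{eq:Hermite} and Gronwall's lemma then give
\begin{equation}\label{eq:Xbounded}
X(t)^2\le C\int_0^t(s/t)^{1/2}g(s)^2\,ds\le CM^2 ,
\end{equation}
where we summed \eqref{eq:drift} over dyadic intervals. Inserting this and the second inequality of \eqref{eq:Hermite} in \eqref{eq:Xprime}, we get $(t^{3/2}X^2)'\le\frac38t^{-1/2}|m|^2+Ct^{3/2}g^2$. Hence
\begin{equation}\label{eq:Xm}
tX(t)^2\le\sup_{s\le t}|m(s)|^2+\frac C{\sqrt t}\int_0^ts^{3/2}g^2\,ds\le\sup_{s\le t}|m(s)|^2+CM^2B(t)^2 .
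\end{equation}

\emph{Step 2: the mean.} Since $m'=-\int p^y_t\nabla V$ and $\|p_t^y-\Gamma\|_1\le X$,
\begin{equation}\label{eq:mean}
|m(t)|\le\Big|\int_0^t\nabla P_sV_s(y)\,ds\Big|+\int_0^tXg\le MB(t)+\int_0^tXg .
\end{equation}
Let $t\geq T\ge1$, $\bar\eps=\sup_{s\ge T}\eps(s)$ and $r_j=2^jT$. We use \eqref{eq:drift}, then the identity $B(r)^2=B(T)^2+2\int_T^rBb$, and finally $B(2t)\le2B(t)$:
\begin{align*}
\int_T^t\eps g&\le CM\sum_{T<r_j\le2t}\frac{B(r_j)^2}{\sqrt{r_j}}\\
&\le CM\Big(\eps(T)B(T)+\int_T^{2t}\eps b\Big)\le CM\bar\eps\,B(t).
\end{align*}
Let $Z(t)=\sup_{T\le s\le t}X(s)/(M\eps(s))$, which is finite. The last bound and \eqref{eq:Xbounded}--\eqref{eq:mean} give $Z(t)\le C_T+C\bar\eps Z(t)$, with $C$ independent of $T$. Choose $T$ so that $C\bar\eps\le1/2$. This proves \eqref{eq:X} with $\eta=\eps$, the interval $[1,T]$ being covered by \eqref{eq:Xbounded}.

\emph{Step 3: integrable potentials.} If $W\in L^1$, then $b(t)\le C(1+t)^{-(N+1)/2}$. For $N\ge2$ the function $B$ is bounded and there is nothing to add. For $N=1$, Step 2 gives $X(t)\le CMt^{-1/2}\log(2+t)$, and the same bound follows for $\|\rho_t-h_t\|_1$. We remove the logarithm.

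Since $g\le M\|W\|_1\|\partial_x\rho\|_\infty\le CM\|\partial_x^2\rho\|_1$, estimate \eqref{eq:key} gives $\int_{t/2}^tg^2\le CM^2/t$. Thus the term containing $g$ in \eqref{eq:Xm} is at most $CM^2$, and $\int_0^\infty Xg\le CM$. It remains to bound the first integral in \eqref{eq:mean}. Write
\[
\partial_xP_sV_s=M\,\partial_xG_{2s}*W*\rho_0+M\,\partial_xP_sW*(\rho_s-h_s).
\]
We have $\int_0^\infty|\partial_xG_{2s}(x)|\,ds=1/4$ for every $x\ne0$, so the first term contributes at most $M\|W\|_1/4$. The second contributes at most $M\int_0^\infty b(s)\|\rho_s-h_s\|_1\,ds\le CM$. Hence $|m|\le CM$, and \eqref{eq:X} holds with $\eta=t^{-1/2}$.

\emph{Step 4: conclusion.} By the Cauchy--Schwarz inequality in $y$, $\int(\rho_t-h_t)^2/h_t\le\sup_yX^2$. This gives \eqref{eq:m1}. Then \eqref{eq:m2} follows from $\|\Gamma-G_t\|_1\le C_N|y|/\sqrt t$. Next,
\[
H(p^y_t|G_t)=H(p_t^y|\Gamma)+\frac{|y|^2+2y\cdot m}{4t}\le\frac32X^2+\frac{|y|^2}{2t},
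\]
by $H(p_t^y|\Gamma)\le X^2$ and \eqref{eq:Hermite}. Convexity of $H$ gives \eqref{eq:m3}.

Finally, for $0<\delta\le1/2$, Duhamel's formula on $[(1-\delta)t,t]$, Theorem \ref{th:decay} and \eqref{eq:drift} give
\[
t^{N/2}\|\rho_t-h_t\|_\infty\le C\delta^{-N/2}\|\rho_{(1-\delta)t}-h_{(1-\delta)t}\|_1+C\delta^{1/4}.
\]
Let $t\to\infty$ and then $\delta\to0$. The convergence in $L^p$ follows by interpolation and the corresponding property of the heat equation.
\end{proof}

This also proves the ``if'' statements in i) and iii).

\subsection{Scaling argument}

We test the equation on data made of two bumps.

\begin{Lemma}\label{lem:scaling}
Let $\beta\in(0,1/2]$, $\tau_n\to\infty$, $z_n\in\R^N$, $M_n>0$ and $\delta_n\in(0,1]$ satisfy
\[
M_n\eps(s)\le\theta,\qquad M_nB(s)\le\delta_n\sqrt{\tau_n}\,(s/\tau_n)^\beta\qquad(0<s\le\tau_n).
\]
Let $\rho^n$ solve \eqref{eq:Duhamel} with $M=M_n$ and $\rho^n_0=\frac12(\varphi+\varphi(\cdot+z_n))$. Suppose that $\sup_{\tau_n\le t\le2\tau_n}\|\rho^n_t-h^n_t\|_1=o(\delta_n)$. Then, for $|\gamma|=1,2$,
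\[
\delta_n^{-1}M_n\tau_n^{|\gamma|/2}\,(\partial^\gamma P_{\tau_n}W*\rho_0^n)(0)\to0 .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:small}, $\int_{\tau_n}^{2\tau_n}K\le C_N/\tau_n$. Replace $\rho^n$ by $\tau_n^{N/2}\rho^n(\tau_nt,\sqrt{\tau_n}x)$, and likewise $h^n$. The rescaled equation has $M=1$ and potential $W_n=M_nW(\sqrt{\tau_n}\,\cdot)$, whose function $B$ is at most $\delta_ns^\beta$ for $s\le1$. The difference $\sigma^n=\rho^n-h^n$ satisfies
\[
\sup_{1\le t\le2}\|\sigma_t^n\|_1=o(\delta_n),\qquad\int_1^2\|\Delta\sigma_t^n\|_1\,dt\le C_N .
\]
By \eqref{eq:force}, $\limsup_n\delta_n^{-1}\int_1^2\|\nabla W_n*\sigma^n\|_\infty\,dt\le C_Ns^\beta$ for every $s\in(0,1]$. So this upper limit is zero.

The fields $v_n=\delta_n^{-1}\nabla W_n*h^n$ and each of their derivatives are bounded on $[1,2]\times\R^N$, uniformly in $n$. Any subsequence has a further subsequence along which $v_n\to v$ and $h^n\to h$ locally smoothly. Here $h_t$ is $\frac12(G_t+G_t(\cdot+z))$ for some $z$, or $\frac12G_t$. Pass to the limit, in distributions, in
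\[
\delta_n^{-1}(\partial_t-\Delta)\sigma^n=\nabla\cdot\big(h^nv_n+\sigma^nv_n+\delta_n^{-1}\rho^n\,\nabla W_n*\sigma^n\big).
\]
We get $\nabla\cdot(hv)=0$. At each time $v=\nabla w$ with $w$ Lipschitz, and testing with $w$ gives $\int h|v|^2=0$. So $v=0$ on $[1,2]\times\R^N$. Evaluating $v_n$ and $\nabla v_n$ at $(1,0)$ proves the lemma.
\end{proof}

\begin{proof}[Necessity of \eqref{H1}, and end of the proof of iii)]
Call $\tau$ a \emph{$\beta$-record} if $s^{-\beta}B(s)\le\tau^{-\beta}B(\tau)$ for all $s\le\tau$. Given $\beta\in(0,1/2]$ and $\beta$-records $\tau_n\to\infty$, set
\[
M_n=\min\Big\{M_0,\ \frac{\theta}{\sup_{s\le\tau_n}\eps(s)}\Big\},\qquad\delta_n=M_n\eps(\tau_n).
\]
We claim that
\begin{equation}\label{eq:lower}
\sup_{\tau_n\le t\le2\tau_n}\Ee_{M_0}(t)\quad\text{is not }o(\delta_n).
\end{equation}
Differentiation at a record gives $\sqrt{\tau_n}\,b(\tau_n)\ge\beta\eps(\tau_n)$. Choose $z_n$ with $|\nabla P_{\tau_n}W(z_n)|\ge b(\tau_n)/2$. By evenness, $(\nabla P_{\tau_n}W*\varphi)(0)=0$. Hence, by \eqref{eq:derW},
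\[
\delta_n^{-1}M_n\sqrt{\tau_n}\,|(\nabla P_{\tau_n}W*\rho^n_0)(0)|\ge\beta/4-C_N\tau_n^{-1/2}.
\]
So \eqref{eq:lower} follows from Lemma \ref{lem:scaling}.

Suppose that $\Ee_{M_0}(t)\to0$. If $\eps$ were unbounded, there would be $\frac12$-records with $\eps(\tau_n)\to\infty$. Then $\delta_n=\theta$ eventually, contradicting \eqref{eq:lower}. So $\eps$ is bounded, and $\inf M_n>0$ for any sequence of records. Suppose next that $\eps(t_n)\ge c>0$ with $t_n\to\infty$. Let $\tau_n$ maximize $s^{1/4}\eps(s)$ on $(0,t_n]$. These are $\frac14$-records with $\tau_n\to\infty$ and $\eps(\tau_n)\ge c$, again contradicting \eqref{eq:lower}. This proves \eqref{H1}.

Suppose finally that $\Ee_{M_0}(t)=O(t^{-\alpha})$. If $t^\alpha\eps(t)$ were unbounded, there would be $(\frac12-\alpha)$-records with $\tau_n^\alpha\delta_n\to\infty$, contradicting \eqref{eq:lower}. Hence $\sqrt t\,b(t)\le\eps(t)=O(t^{-\alpha})$.
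\end{proof}

\subsection{Free energy argument}

\begin{proof}[Necessity of \eqref{H2}]
We may assume that \eqref{H1} holds and \eqref{H2} fails. As $\kappa$ is nonincreasing, $\kappa\ge\kappa_0>0$. We shall find $M$ with $\liminf_{t\to\infty}\Ee_M(t)>0$.

\emph{Step 1: data with negative free energy.} Let $\chi$ be a real even Schwartz function whose Fourier multiplier $\hat\chi$ equals $1$ near the origin, and let $\chi_R=R^{-N}\chi(\cdot/R)$. The multiplier $(1-\hat\chi(R\xi))(1-e^{-|\xi|^2})^{-1/2}$ is convolution with a finite even measure $\zeta$ of integral zero, and
\[
\zeta*\zeta*U_s=(\delta_0-\chi_R)*(\delta_0-\chi_R)*(U-P_sU).
\]
By \eqref{eq:U}, this differs from $U$ by at most $C(R^{-1}+s^{-1/2})$ in $L^\infty$. Fix $R$ and $s_0$ so that the difference is at most $\kappa_0/4$ for all $s\ge s_0$. Put $A=|\zeta|(\R^N)$.

For $\tau\ge s\ge s_0$ choose $f$ and $\nu$ with $|f|\le P_\tau\nu$ and $\pair f{U*f}\le-3\kappa_0/4$. Set
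\[
\mu=A^{-1}P_\tau(|\zeta|*\nu),\qquad\tilde\rho=\mu+A^{-1}\zeta*f .
\]
Then $\tilde\rho$ is a probability density, $\tilde\rho\le2\mu$, and by \eqref{eq:U}
\[
\pair{\tilde\rho}{U_s*\tilde\rho}\le-\frac{\kappa_0}{2A^2}+3\|U_s*\mu\|_\infty\le-\frac{\kappa_0}{2A^2}+\frac{C_NLs}{\sqrt\tau}.
\]
Take $\tau$ large in terms of $s$, and approximate $\tilde\rho$ as in Section 2.2, noting that $\varphi/P_\tau\varphi$ is bounded. We obtain a regular $\rho_0$ and a probability measure $\nu'$ such that
\[
\pair{\rho_0}{U_s*\rho_0}\le-\frac{\kappa_0}{4A^2},\qquad\rho_0\le3\mu',\quad\mu':=P_\tau\nu' .
\]
The function $\log\mu'+|x|^2/(4\tau)$ is convex, so $P_s\log\mu'\ge\log\mu'-Ns/(2\tau)$. Since $H(P_s\rho_0|\mu')\ge0$,
\[
S_s(\rho_0)\le\int\rho_0(\log\rho_0-P_s\log\mu')\le\log3+N/2 .
\]
We can therefore fix $M$, independent of $s$, such that for each $s\ge s_0$ some regular datum has $\Ff_s(\rho_0)\le-2$.

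\emph{Step 2: the oscillations persist.} By \eqref{H1} and Lemma \ref{lem:scales}, there is $a$ such that $M|\pair\rho{(U_s-U_a)*\rho}|\le1+S_s(\rho)$ for all $s>a$ and all regular $\rho$. Consequently
\[
\Ff_s(\rho)\ge-\frac12+\frac M2\pair\rho{U_a*\rho}.
\]
Given $t$, choose $s>\max\{a,s_0\}$ with $t\,(N/(2s)+M^2b(s)^2)\le1$, and take the datum of Step 1. Lemma \ref{lem:free} gives $\Ff_s(\rho_t)\le-1$, so $M\pair{\rho_t}{U_a*\rho_t}\le-1$. On the other hand, $|\pair{h_t}{U_a*h_t}|\le C_NLa/\sqrt t$ by \eqref{eq:U}. Therefore
\[
2M\|U_a\|_\infty\,\Ee_M(t)\ge1-C_NMLa/\sqrt t .
\]
As $M$ and $a$ do not depend on $t$, Theorem \ref{th:main} is proved.
\end{proof}

\subsection{Radial potentials}

\begin{proof}[Proof of Corollary \ref{cor:radial}]
Suppose that on $[R,\infty)$ the function $k$ is monotone and $|k(2r)-k(r)|\le\delta$. Then, for $r>0$ and $r'\ge R$,
\[
|k(r)-k(r')|\le\delta\big(1+|\log_2(r/r')|\big)+LR\,1_{\{r<R\}} .
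\]
Take $r=|x|$ and $r'=|z|+\sqrt t$, and integrate against $G_t(x-z)$. The integral of the logarithm is bounded uniformly in $z$ and $t$, so $\limsup_{t\to\infty}\omega(t)\le C_N\delta$. By Lemma \ref{lem:criteria}, \eqref{eq:k} implies \eqref{H1} and \eqref{H2}, and hence both kinds of convergence. In the same way, $\eps$ is bounded whenever $k(2r)-k(r)$ is.

For the converses, observe that
\[
2\tau\,\Delta P_\tau W(0)=\int|x|\,k'(|x|)\,G_\tau(x)\,dx .
\]
A fixed ball contributes $O(\tau^{-N/2})$, and outside a large ball the integrand has one sign. Restricting to $\sqrt\tau\le|x|\le2\sqrt\tau$, we see that \eqref{eq:k} follows from
\begin{equation}\label{eq:lap}
\tau\,\Delta P_\tau W(0)\to0 .
\end{equation}
If $\Ee_{M_0}(t)\to0$, then \eqref{H1} holds, and \eqref{eq:lap} follows from \eqref{eq:derW}.

Assume now only that every solution converges and that $k(2r)-k(r)$ is bounded below. We first show that it is bounded above. This needs proof only if $k$ is eventually nondecreasing, and then $x\cdot\nabla W\ge-C$. For the solution with datum $\varphi$ and $M=1$, the evolution of the second moment gives
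\[
\int_0^{2\tau}\!\!\int z\cdot\nabla W(z)\,q_t(z)\,dz\,dt\le C(1+\tau),\qquad q_t(z):=\int\rho_t(x+z)\rho_t(x)\,dx .
\]
Replacing $\rho_t$ by $\min\{\rho_t,G_t\}$ shows that $q_t\ge G_{2t}-2\|G_t\|_\infty\|\rho_t-G_t\|_1$. So, for large $\tau$, we have $q_t(z)\ge c\tau^{-N/2}$ when $\tau\le t\le2\tau$ and $|z|\le2\sqrt\tau$. This gives $k(2\sqrt\tau)-k(\sqrt\tau)\le C$.

Hence $\eps$ is bounded. Apply Lemma \ref{lem:scaling} with $z_n=0$, $\beta=1/2$, $\delta_n=\theta$, the fixed mass $M_n=\theta/\sup\eps$, and any $\tau_n\to\infty$. It gives $\tau(\Delta P_\tau W*\varphi)(0)\to0$. By \eqref{eq:derW} with $|\gamma|=3$, this is equivalent to \eqref{eq:lap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} A.~Arnold, J.~A.~Carrillo and C.~Klapproth, Improved entropy decay estimates for the heat equation, \emph{J. Math. Anal. Appl.} 343 (2008).

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

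\bibitem{Bed} J.~Bedrossian, Intermediate asymptotics for critical and supercritical aggregation equations and Patlak--Keller--Segel models, \emph{Commun. Math. Sci.} 9 (2011); arXiv:1009.6187.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault and B.~Perthame, Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions, \emph{Electron. J. Differential Equations} (2006), No.~44.

\bibitem{CCS} J.~A.~Ca\~nizo, J.~A.~Carrillo and M.~E.~Schonbek, Decay rates for a class of diffusive-dominated interaction equations, \emph{J. Math. Anal. Appl.} 389 (2012); arXiv:1106.5880.

\bibitem{CGYZ} J.~A.~Carrillo, D.~G\'omez-Castro, Y.~Yao and C.~Zeng, Asymptotic simplification of aggregation-diffusion equations towards the heat kernel, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2105.13323.

\bibitem{CGPS} J.~A.~Carrillo, R.~S.~Gvalani, G.~A.~Pavliotis and A.~Schlichting, Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus, \emph{Arch. Ration. Mech. Anal.} 235 (2020).

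\bibitem{F} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{K} G.~Karch, Scaling in nonlinear parabolic equations, \emph{J. Math. Anal. Appl.} 234 (1999).

\bibitem{KSo} G.~Karch and Y.~Soga, Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics, arXiv:2609.21456 (2026).

\bibitem{KSu} G.~Karch and K.~Suzuki, Spikes and diffusion waves in a one-dimensional model of chemotaxis, \emph{Nonlinearity} 23 (2010).

\bibitem{V} C.~Villani, A short proof of the ``concavity of entropy power'', \emph{IEEE Trans. Inform. Theory} 46 (2000).

\end{thebibliography}

\end{document}
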